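# When Placement Shapes Browsing: Tight Approximation Guarantees for Product Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** What a customer sees in a store affects where she walks next and how long she stays. We study revenue maximizing product placement when the customer's route, her decision to stop and her purchase may all depend on the products she meets. El Housni and Udwani (2023) gave a logarithmic approximation when browsing is independent of placement, and left the dependent case open. We determine the approximability of the dependent problem for every fixed finite population of customers, whatever their stopping and purchase rules. Unless P=NP, the best polynomial time ratio over all store layouts is exactly $V/U$. Here $V$ is the revenue of the best i.i.d. random placement, and $U$ is the revenue from showing each customer type its own best sequence of products. We also give an algorithm for $m$ locations that needs no browsing data. It is $\Omega(\alpha/\log^2 m)$-approximate for every weakly rational choice model with an $\alpha$-approximate assortment oracle, every adaptive route, and every stopping rule that is monotone in a common ranking of the products. Under the multinomial logit model, the guarantee extends to customers who search on the basis of their own utilities, and it is optimal up to a constant. Under the Markov chain model, such customers make the problem NP-hard to approximate within $m^{-1/2+\epsilon}$.

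**Keywords:** Product Placement; Sequential Search; Assortment Optimization; Approximation Algorithms; Hardness of Approximation

## 1. Introduction

A customer can buy only what she sees, so the revenue of a store or a web page depends on where its products are displayed. El Housni and Udwani (2023) formalized this as the **Placement** problem. In their model, a customer visits a random subset of $m$ locations and then chooses among the products found there. They showed that an $\alpha$-approximation for cardinality constrained assortment optimization yields an $\Omega(\alpha/\log m)$-approximation for Placement.

Their result requires the visited set to be independent of the placement. This excludes a shopper who stops once she is satisfied, a user who abandons a page of dull results, and a visitor who turns toward whatever catches her eye. Such behavior is central to models of consumer search and of product ranking. El Housni and Udwani pose approximation without the independence assumption as an open problem. We address that problem in this paper.

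**Informal model description:** A customer inspects locations one at a time, and what she has seen may determine where she goes next. She inspects at most $K\le m$ products. She may stop sooner, and her stopping and purchase decisions can depend arbitrarily on the sequence of products inspected. The seller places at most one product at each location and may repeat products.

**Fundamental challenges:** An optimal assortment can now be useless, because its products may end the visit at first sight. The order of products also matters. A seller who shows expensive products first can screen customers by their willingness to pay, but different customers pass the same locations in different orders. Finally, some behaviors admit no useful guarantee. The task therefore includes finding out which forms of dependence are tractable.

### 1.1. Main Contributions

**Exact Threshold for Every Behavior:** Fix any finite population of customer types. Let $U$ be the revenue obtained if each type could be shown its own best sequence of products. Let $V$ be the best revenue obtainable by filling the locations with i.i.d. products. Neither number depends on the layout of the store. An i.i.d. placement is $V/U$-approximate in every layout, and we prove that any better ratio is NP-hard (Theorem 3). This holds even when the routes are fixed and listed in the input. No structure is assumed on stopping or choice.

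**Placement with Product Dependent Attention:** Suppose that products are ranked by how much attention they drain, with $D$ distinct levels, and that each customer's stopping rule is monotone in this ranking. For every weakly rational choice model, we give an algorithm with ratio
$$\Omega\!\left(\frac{\alpha}{\log K\cdot\min\{D,\log K\}}\right)$$
(Theorem 1). It uses no information about routes or stopping rules, and the guarantee holds for each customer type separately. With $D=1$, it extends the logarithmic guarantee of El Housni and Udwani to adaptive routes. The ratio is optimal up to a constant for the multinomial logit (MNL) model (Theorem 4). We also treat routes that are drawn toward attractive products ahead (Proposition 1).

**Placement with Consumer Search:** Under MNL or independent utilities, the same algorithm keeps its guarantee when customers react to their own realized utilities (Theorem 2). They may then route themselves arbitrarily, stop at any time after finding an acceptable product, and buy any acceptable product they have found.

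**Limits of Tractability:** The best possible ratio becomes polynomially small in $K$ if customers disagree about the ranking, if attention can recover, or if searching customers follow a Markov chain choice model (Theorem 5). In the last case, the problem is NP-hard to approximate within $m^{-1/2+\epsilon}$ (Theorem 6).

### 1.2. Related Literature

**Placement and Display Optimization:** Gallego et al. (2020) and Aouad and Segev (2021) study locations on a line. El Housni and Udwani (2023) allow arbitrary browsing distributions. We borrow their i.i.d. placement and their division of a visit into blocks of doubling size, and the instance in Section 4.2 builds on their tightness example. Aouad et al. (2026) model museum visits by placement dependent logit transitions. They show that layout optimization is NP-hard and propose heuristics.

**Cascade Models and Sequential Search:** Placement dependent stopping has been studied for a single list or sequence of assortments. Examples include Kempe and Mahdian (2008), Brubach et al. (2019), Chen et al. (2020), Tang and Yuan (2020), Gao et al. (2021) and Derakhshan et al. (2022). These works exploit the common order in which all customers meet the products, and several obtain constant ratios. To our knowledge, no approximation guarantee was known for placement dependent browsing on general layouts.

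**Prophet Inequalities:** Gallego and Berbeglia (2021) show that a seller who knows a customer's utilities gains at most a factor of two under MNL or independent utilities. They also show that the gain can be linear in the number of products under the Markov chain model. Section 3.2 adapts the threshold argument behind such bounds (Samuel-Cahn 1984) to limited patience and adaptive routes.

**Hardness of Approximation:** Theorem 3 is an approximation resistance result in the sense of Håstad (2001). Guruswami et al. (2011) proved resistance for all ordering constraints assuming the Unique Games Conjecture, and Austrin et al. (2013) proved NP-hardness for particular ones. Our reduction starts from Label Cover and is elementary. The use of cheap products to block expensive ones in Theorem 6 goes back to Briest and Krysta (2011) and Aouad et al. (2018).

**Outline.** Section 2 describes the model. Section 3 gives the algorithm and its guarantees. Section 4 proves the exact threshold and uses it to show that these guarantees are tight. Deferred proofs are in the appendices.

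## 2. Model Formulation

*Products and placement.* There is a set $N$ of $n$ products with prices $r_i\ge0$, and there are $m$ locations. A placement $X$ assigns one product to each location or leaves it empty. Products may be repeated. A *word* is a finite sequence of products, possibly with repetitions.

*Customers.* A customer has a random type $\tau$, whose distribution is the *population*. The type specifies a *patience* $k_\tau\in\{1,\dots,K\}$, where $2\le K\le m$. It also specifies a function $F_\tau\ge 0$ on words of length at most $k_\tau$, which is zero on the empty word. The value $F_\tau(\sigma)$ is her expected payment when $\sigma$ lists, in order, the products that lie ahead of her. Any rule for stopping early and for buying is summarized by such a function.

*Routes.* A *route* is a randomized rule that picks the next unvisited location, given the locations visited so far and their contents. It describes where the customer goes for as long as she does not stop. It may end once it has visited $k_\tau$ locations or has met an empty location, but not earlier. A route is *fixed* if it is a random list of at least $k_\tau$ distinct locations that does not depend on the placement. A *layout* consists of the locations and one route for each type.

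*Objective.* Let $\sigma$ be the word formed by the first $k_\tau$ products on the route, or by all of them if there are fewer. The revenue of $X$ is $\mathcal R(X)=\mathbb E[F_\tau(\sigma)]$. The Placement problem is to maximize $\mathcal R(X)$, and OPT denotes the maximum.

**Remark 1 (Placement independent browsing).** The model of El Housni and Udwani is a special case. Routes are fixed and have exactly $k_\tau$ locations, and $F_\tau(\sigma)$ is the assortment revenue of the set of products in $\sigma$.

**Remark 2 (Empty locations).** Our model allows a customer to walk past an empty location without spending patience, as she would past an unrelated category. Our algorithm leaves no location empty, so its guarantees do not depend on this convention. Theorem 3 and its consequences use it. Theorems 4(b) and 6 hold even if every visited location spends patience.

### 2.1. Two Benchmarks

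A *mix* is a distribution $x$ on $N$. Let $\sigma^x$ be a word of $k_\tau$ independent draws from $x$. Define
$$U_\tau=\max_\sigma F_\tau(\sigma),\qquad U=\mathbb E[U_\tau],\qquad V=\max_x\ \mathbb E[F_\tau(\sigma^x)].$$

**Lemma 1.** *If every location receives an independent draw from $x$, then in every layout the customer's word is distributed as $\sigma^x$. Consequently, $V\le \mathrm{OPT}\le U$.*

*Proof.* Reveal the product at a location only when it is visited. Each location on the route is new and is selected before its content is revealed, so it holds a fresh draw from $x$. No location is empty, so the route lasts at least $k_\tau$ steps. The bound $\mathrm{OPT}\le U$ is immediate. ∎

### 2.2. Choice and Attention

Our algorithmic results require structure on $F_\tau$. Let $\phi(i,S)$ be the expected number of purchases of $i$ from assortment $S$, and let $R(S)=\sum_{i\in S}r_i\phi(i,S)$.

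**Assumption 1 (Weak rationality).** *If $i\in S\subseteq S'$, then $\phi(i,S)\ge\phi(i,S')$.*

Every random utility model satisfies this assumption. It implies subadditivity:
$$R(S\cup S')\le R(S)+R(S').\tag{1}$$
The MNL model with weights $v_i\ge0$ has $\phi(i,S)=v_i/(1+v(S))$, where $v(S)=\sum_{i\in S}v_i$. A *dummy* product has weight and price zero.

Each type has a *continuation set* $C_\tau$ of words of length less than $k_\tau$. This set contains the empty word and is closed under taking prefixes. A *two-stage customer* inspects the next product on her route if and only if the word inspected so far lies in $C_\tau$. She then chooses from the inspected products according to $\phi$.

Each product has a real number $c_i$, called its *drain*. Let $D$ be the number of distinct drains, and let $N_c=\{i:c_i\le c\}$. Type $\tau$ *tolerates* $(j,c)$ if $C_\tau$ contains every word of length at most $j$ over $N_c$.

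**Assumption 2 (Monotone attention).** *Let $j\ge1$ and let $c$ be a drain value. If some word in $C_\tau$ contains $j$ distinct products of drain at least $c$, then $\tau$ tolerates $(j,c)$.*

Only the ranking of the drains matters. Fixed patience is the case $D=1$.

For a broader example, let product $i$ impose a load $g_\tau(c_i)\ge0$, where $g_\tau$ is nondecreasing. Suppose that the customer continues after $t<k_\tau$ inspections if her total load is at most a nonincreasing budget $\beta_\tau(t)\ge0$. A repeated product may be counted once or every time. A word in $C_\tau$ with $j$ distinct products of drain at least $c$ shows that $j<k_\tau$ and $jg_\tau(c)\le\beta_\tau(j)$. Hence Assumption 2 holds.

This example covers inspection times, and also satiation thresholds of the kind derived by Derakhshan et al. (2022). With an exponentially distributed budget, it covers the product specific abandonment probabilities of cascade models.

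### 2.3. Oracle for Cardinality Constrained Assortment Optimization

We assume that $R$ can be evaluated. We also assume an oracle that, given $j$ and $c$, returns a set $S_{j,c}\subseteq N_c$ of at most $j$ products with
$$R(S_{j,c})\ge\alpha\max\{R(S):S\subseteq N_c,\ |S|\le j\}.\tag{2}$$
This is the usual oracle, applied to a subset of the products. One can take $\alpha=1$ for MNL (Rusmevichientong et al. 2010) and $\alpha=1/2-\epsilon$ for the Markov chain model (Désir et al. 2020).

## 3. Approximation Algorithm

Let $\ell=\lceil\log_2K\rceil$, $d=\min\{D,\ell\}$ and $J=\{1,2,4,\dots,2^{\ell-1}\}$. Let $i_1$ maximize $R(\{i\})$, and write $R_1=R(\{i_1\})$. We may assume $R_1>0$.

### 3.1. Main Results: Approximation Guarantee

**Algorithm:**

1. For each $j\in J$ and each target $y\in\{R_1,2R_1,4R_1,\dots,jR_1\}$, find the smallest drain $c$ with $R(S_{j,c})\ge y$. If there is one, add $(j,c)$ to a set $\mathcal L$.
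2. With probability $1/2$, or if $\mathcal L$ is empty, place $i_1$ at every location.
3. Otherwise, choose $(j,c)\in\mathcal L$ uniformly. Fill each location with an independent uniform draw from $S_{j,c}$.

For each $j$ there are at most $\ell$ targets and at most $D$ drains. Hence $|\mathcal L|\le\ell d$.

**Theorem 1.** *Consider two-stage customers satisfying Assumptions 1 and 2, in any layout. The algorithm earns at least $\alpha U_\tau/(7\ell d)$ in expectation from each type $\tau$. In particular, it is $\frac{\alpha}{7\ell d}$-approximate for Placement.*

The proof sorts the products that a customer inspects by drain and cuts them into blocks of doubling size. Each block certifies that she tolerates the next one. Step 1 keeps the least draining way of reaching each revenue target, so few candidates are needed to serve all types. Define
$$T_\tau=\sum_{(j,c)\in\mathcal L\text{ tolerated by }\tau}R(S_{j,c}),\qquad z_\tau=(\ell+1)R_1+2T_\tau.$$

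**Lemma 2.** *Let $\sigma$ be a word that lies in $C_\tau$ once its last letter is removed. Every set $S$ of products occurring in $\sigma$ satisfies $\alpha R(S)\le z_\tau$.*

*Proof.* Let $\sigma'$ be $\sigma$ without its last letter. List the products of $S$ that occur in $\sigma'$ as $p_1,\dots,p_s$, in nonincreasing order of drain. Then $s\le K-1\le2^\ell-1$. The blocks
$$B_j=\{p_j,\dots,p_{\min\{2j-1,s\}}\},\qquad j\in J,\ j\le s,$$
therefore cover all but at most one product of $S$.

Fix such a $j$, and let $c$ be the drain of $p_j$. The word $\sigma'\in C_\tau$ contains the $j$ products $p_1,\dots,p_j$, all of drain at least $c$. Thus $\tau$ tolerates $(j,c)$. Moreover, $B_j\subseteq N_c$ and $|B_j|\le j$. By (2) and (1),
$$\alpha R(B_j)\le R(S_{j,c})\le jR_1.$$
Either $R(S_{j,c})<R_1$, or some target satisfies $y\le R(S_{j,c})<2y$. In the latter case, $\mathcal L$ contains a pair $(j,c')$ with $c'\le c$ and $R(S_{j,c'})\ge y$. Type $\tau$ tolerates this pair too, and $\alpha R(B_j)<2R(S_{j,c'})$.

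Different blocks use different pairs. Summing over the blocks and the remaining product, and applying (1), proves the claim. ∎

*Proof of Theorem 1.* Suppose that Step 3 selects a pair $(j,c)$ that $\tau$ tolerates, and write $S=S_{j,c}$. The customer inspects at least $j$ products. By Lemma 1, she inspects any given $i\in S$ with probability at least
$$1-(1-1/|S|)^j\ge1-1/e.\tag{3}$$
She inspects only products of $S$. By Assumption 1, her expected payment is at least $(1-1/e)R(S)$.

Step 2 earns $R_1$ from every customer. The expected revenue $W_\tau$ from type $\tau$ therefore satisfies
$$W_\tau\ge\frac{R_1}2+\frac{1-1/e}{2\ell d}\,T_\tau.\tag{4}$$
By Lemma 2,
$$\alpha U_\tau\le z_\tau\le\max\Big\{2(\ell+1),\ \frac{4\ell d}{1-1/e}\Big\}W_\tau\le7\ell d\,W_\tau.\qquad∎$$

**Remark 3 (Deterministic algorithm).** Suppose that routes are fixed and $\mathcal R$ can be evaluated. Hash the locations pairwise independently to $\{1,\dots,j\}$, using affine maps over a binary field of size between $m$ and $2m$. Then map $\{1,\dots,j\}$ onto $S_{j,c}$. Inclusion–exclusion gives (3) with $1/2$ in place of $1-1/e$. The best of these placements and the placement of Step 2 is $\frac{\alpha}{8\ell d}$-approximate, and there are $O(m^2\ell d)$ of them.

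### 3.2. Customers Who Search

We now let customers act on their own tastes. Product $i$ has utility $u_i$, the outside option has utility $u_0$, and utilities are independent of $\tau$. Product $i$ is *acceptable* if $u_i>u_0$. We consider two models.

- *MNL utilities:* $u_i=\ln v_i+\xi_i$ and $u_0=\xi_0$, where the $\xi$'s are independent standard Gumbel variables.
- *Independent utilities:* $u_0$ is constant and the $u_i$ are independent with arbitrary distributions, as in Weitzman (1979). Here we set $v_i=\mathbb P(u_i>u_0)$.

A *searching customer* learns $u_0$ on arrival and learns $u_i$ when she first inspects $i$. Her route, stopping decision and purchase may depend on everything she has observed, subject to three conditions.

1. She stops when the inspected word is no longer in $C_\tau$.
2. Before that, she keeps following her route for as long as she has found nothing acceptable.
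3. If she has inspected any acceptable products, she buys one of them. Otherwise she buys nothing.

Two-stage MNL customers are one example. *Satisficing* customers, who buy the first acceptable product, are another.

In both models, we run the algorithm with the MNL revenue function $R$ for the weights $v_i$ and with $\alpha=1$. We discard any product of $S_{j,c}$ priced below $R(S_{j,c})$. By optimality, such a product has weight zero.

**Theorem 2.** *Consider searching customers with MNL or independent utilities who satisfy Assumption 2. From each type, the algorithm earns at least $1/(17\ell d)$ times as much as any placement.*

*Proof.* Fix $\tau$. We use the identity
$$\sum_{i\in S}(r_i-z)v_i-z=(1+v(S))(R(S)-z).\tag{5}$$

*Upper bound.* Fix a placement, let $I$ be the random set of inspected products, and put $z=z_\tau$. Apply Lemma 2 and (5) to $\{i\in I:r_i>z\}$. For every realization, this gives $\sum_{i\in I}(r_i-z)^+v_i\le z$. The payment is at most
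$$z+\sum_{i\in I}(r_i-z)^+\mathbf 1\{u_i>u_0\}.$$
Given $u_0$, the event $i\in I$ is independent of $u_i$, because it is decided before $u_i$ is revealed. Also, $\mathbb P(u_i>u_0\mid u_0)\le tv_i$ for a function $t$ of $u_0$ with mean one. For independent utilities, take $t=1$. For MNL, this probability is $1-e^{-tv_i}$, where $t=e^{-u_0}$ is a standard exponential variable. The expected payment is thus at most
$$z+\mathbb E\Big[t\sum_{i\in I}(r_i-z)^+v_i\Big]\le2z_\tau.$$

*Lower bound.* Suppose that Step 3 selects a tolerated pair $(j,c)$, and write $S=S_{j,c}$. Let $Y$ be the lowest price of an acceptable product in $S$, with $Y=0$ if there is none.

Condition on the utilities. Each inspected product is still a fresh uniform draw from $S$. If $S$ contains an acceptable product, condition 2 and (3) show that she finds one with probability at least $1-1/e$. Her expected payment is therefore at least $(1-1/e)\mathbb E[Y]$.

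Let $y$ be the probability that no product of $S$ is acceptable. Let $q_i$ be the probability that $i$ is the only acceptable product of $S$. All prices in $S$ are at least $R(S)$, so
$$\mathbb E[Y]\ge(1-y)R(S)+\sum_{i\in S}(r_i-R(S))\,q_i.$$
For independent utilities, $q_i\ge v_iy$. For MNL, $y=1/(1+v(S))$ and
$$q_i=\frac1{1+v(S)-v_i}-y\ge v_iy^2.$$
In both cases, (5) with $z=R(S)$ gives $\mathbb E[Y]\ge(1-y+y^2)R(S)\ge\frac34R(S)$.

Step 2 earns at least $R_1$. Hence (4) holds with its second term multiplied by $3/4$, and
$$2z_\tau\le\max\Big\{4(\ell+1),\ \frac{32\ell d}{3(1-1/e)}\Big\}W_\tau\le17\ell d\,W_\tau.\qquad∎$$

### 3.3. Routes That Look Ahead

A customer may also be drawn toward products she has not yet reached, as in the logit transitions of Aouad et al. (2026). Say that a route has *look-ahead $\gamma$* if, after history $h$, it moves to an unvisited location $g$ with probability proportional to
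$$a(h,g)\,w(h,g,X(g)).$$
Here $a\ge0$ is arbitrary and $1\le w\le\gamma$. The factor $a$ can encode distances, and $w$ can encode visual appeal or similarity to earlier products.

**Proposition 1.** *With look-ahead $\gamma$, Theorem 1 holds with ratio $\alpha/(7\gamma\ell d)$. If $w$ is a known function of the product alone, one can attain the ratio $\alpha/(14(1+\log_2\gamma)\ell d)$.*

The proof is in Appendix A.

## 4. Hardness of Placement

We state the results for deterministic algorithms, assuming P≠NP. By repetition, they apply to randomized algorithms unless NP⊆BPP.

### 4.1. Exact Approximation Threshold

In this subsection, the functions $F_\tau$ are arbitrary.

**Theorem 3.** *Fix a finite population with rational data and $U>0$, and fix $\epsilon>0$. Given a layout whose routes are fixed and explicitly listed, it is NP-hard to distinguish*
$$\mathrm{OPT}\ge(1-\epsilon)U\qquad\text{from}\qquad\mathrm{OPT}\le V+\epsilon U.$$
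*Hence no polynomial time algorithm has a constant ratio above $V/U$ for this population unless P=NP. The best i.i.d. placement attains $V/U$.*

For example, a customer who pays only upon seeing one particular word of $K$ distinct products has $V/U=K^{-K}$. Some structure is therefore necessary for results like those of Section 3.

Each route in our reduction consists of a *detour* followed by an *aisle*. The detour is a random sample of locations with the same distribution for all types. The aisle can spell the best word of the customer's type. A solution to a Label Cover instance lets the seller stock the aisles while keeping the detours empty. Without such a solution, stocking the aisles also stocks the detours, and the customer spends her patience on i.i.d. products.

We use the following consequence of the PCP theorem (Arora et al. 1998) and parallel repetition (Raz 1998), in the regular form of Feige (1998).

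**Lemma 3 (Label Cover).** *For every $\delta>0$, there are an integer $\Delta$ and a finite alphabet $\Sigma$ with the following property. Consider a bipartite graph with sides $A$ and $B$, in which each $u\in A$ has exactly $\Delta$ neighbors and each edge has a map $\pi_{uv}:\Sigma\to\Sigma$. A labeling $\lambda:A\cup B\to\Sigma$ satisfies the edge $uv$ if $\pi_{uv}(\lambda(v))=\lambda(u)$. It is NP-hard to distinguish the case where some labeling satisfies every edge from the case where every labeling satisfies at most a $\delta$ fraction.*

*Proof of Theorem 3.* Choose $\eta\le\min\{\epsilon,1\}/6$ with $1/\eta$ an integer, and apply Lemma 3 with $\delta=\eta^4$. Let $Q=\{(\tau,t):1\le t\le k_\tau\}$, and set
$$P_s=\Delta|\Sigma|^2|Q|\,(4K/\eta^2)^s\quad(s=1,\dots,1/\eta),\qquad\Gamma=P_{1/\eta}^2/\eta.$$

*Construction.* The set of locations is $B\times\Sigma\times Q\times[\Gamma]$. A customer of type $\tau$ draws her route as follows.

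1. Choose $u\in A$ and $s\in[1/\eta]$ uniformly. Form $H\subseteq\Sigma$ by including each label independently with probability $\eta$.
2. (Detour.) Repeat the following $P_s$ times independently. Draw a uniformly random location $(v,a,\cdot,\cdot)$ with $v$ adjacent to $u$, and append it to the route if $\pi_{uv}(a)\in H$.
3. (Aisle.) Choose a neighbor $v_0$ of $u$ and an index $e\in[\Gamma]$ uniformly. For each $a\in\Sigma$ in turn, append $(v_0,a,(\tau,1),e),\dots,(v_0,a,(\tau,k_\tau),e)$.
4. Keep only the first occurrence of each location.

Every route has at least $k_\tau$ locations. For each $u$ there are only a constant number of outcomes, so all routes can be listed in polynomial time.

*Completeness.* Let $\lambda$ satisfy every edge, and let $\sigma^\tau$ maximize $F_\tau$. Put the $t$-th letter of $\sigma^\tau$, if it exists, at every location $(v,\lambda(v),(\tau,t),e)$. Leave all other locations empty.

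With probability $1-\eta$, we have $\lambda(u)\notin H$. The detour then contains only empty locations, and the aisle spells $\sigma^\tau$. Hence $\mathrm{OPT}\ge(1-\eta)U$.

*Soundness.* Suppose that every labeling satisfies at most an $\eta^4$ fraction of the edges. Fix any placement $X$ and any type $\tau$.

For $v\in B$, let $f_v$ be the fraction of the locations $(v,\cdot,\cdot,\cdot)$ that are nonempty. Let $\lambda(v)$ be a label $a$ that maximizes the number of nonempty locations $(v,a,\cdot,\cdot)$. Given $(u,H)$, let $p$ be the probability that one draw in Step 2 appends a nonempty location. If $p>0$, let $x_{u,H}$ be the distribution of the product at such a location.

We first show that, except with probability $3\eta$,
$$p\ge\frac{f_{v_0}}{\Delta|\Sigma|}.\tag{6}$$
Let $\zeta_u$ be the largest fraction of the neighbors of $u$ that share a value of $\pi_{uv}(\lambda(v))$. Labeling each $u$ with its most common value shows that $\mathbb E[\zeta_u]\le\eta^4$. Thus $\zeta_u\le\eta^3$ except with probability $\eta$.

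Next, $v_0$ is a uniform neighbor of $u$. Except with probability $\eta$, at least $\eta\Delta$ neighbors $v$ therefore have $f_v\ge f_{v_0}$. When both events occur, these neighbors give at least $\eta^{-2}$ distinct values of $\pi_{uv}(\lambda(v))$. The set $H$ is independent of $(u,v_0)$, so it misses all these values with probability at most $e^{-1/\eta}\le\eta$.

If $H$ contains the value of one such neighbor $v$, every draw of the form $(v,\lambda(v),\cdot,\cdot)$ is appended. A draw has this form with probability $1/(\Delta|\Sigma|)$, and it is then nonempty with probability at least $f_v\ge f_{v_0}$. This proves (6).

Given $(u,H)$, at most one value of $s$ satisfies $\eta<P_sp<4K/\eta$, since consecutive values of $P_s$ have ratio $4K/\eta^2$. This event therefore has probability at most $\eta$. Condition on a value of $(u,H,s,v_0)$ for which (6) holds and this event does not occur. There are two cases.

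- *Case $P_sp\le\eta$.* The expected number of products on the detour is at most $\eta$. Averaging over $e$ and using (6), the expected number on the aisle is at most
$$|\Sigma||Q|f_{v_0}\le\Delta|\Sigma|^2|Q|\,p\le P_sp\le\eta.$$
So the customer's word is empty except with probability $2\eta$.

- *Case $P_sp\ge4K/\eta$.* The number of draws that append a nonempty location is binomial with mean at least $4K/\eta$. By Chebyshev's inequality, it is below $K$ with probability at most $\eta$. Two draws coincide with probability at most $P_s^2/\Gamma\le\eta$. Outside these two events, the customer's word equals the word $\sigma^\circ$ formed by the first $k_\tau$ products that Step 2 would append if it ran forever.

In total, except with probability $6\eta$, either the word is empty, or $p>0$ and the word equals $\sigma^\circ$. Conditional only on $\tau$ and on a pair $(u,H)$ with $p>0$, the letters of $\sigma^\circ$ are i.i.d. with distribution $x_{u,H}$. The pair $(u,H)$ is independent of $\tau$. Averaging over types gives
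$$\mathcal R(X)\le\mathbb E\big[\mathbf 1\{p>0\}F_\tau(\sigma^\circ)\big]+6\eta U\le V+\epsilon U.$$

Finally, $\mathcal R$ can be computed from the list of routes. An algorithm with ratio above $V/U$ would thus separate the two cases for small enough $\epsilon$. Lemma 1 gives the matching guarantee. ∎

### 4.2. Tightness of Analysis

Theorem 3 reduces hardness to a calculation that involves no layout. We use it to show that both logarithmic factors of Section 3 are needed.

**Theorem 4.** *There is an absolute constant $C_0$ such that, unless P=NP, the following hold for two-stage MNL customers satisfying Assumption 2.*

*(a) For every fixed $K\ge16$ and $D\ge1$, no polynomial time algorithm has ratio $C_0/(\ell d)$, even with fixed routes.*

*(b) No polynomial time algorithm has ratio $C_0/\log^2m$ when routes are given by polynomial time procedures, even if every route has exactly $k_\tau$ locations.*

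These customers are also searching customers, so the result matches both Theorem 1 and Theorem 2.

**Instance:** Fix integers $1\le D\le L$. For each $a\in\{L+1,\dots,2L\}$ and $b\in\{1,\dots,D\}$, we create a group of products and a customer type.

- Group $(a,b)$ has $4^a$ products, each with weight $4^{-a}$, price $2^{a+b}$ and drain $b$.
- Type $(a,b)$ has mass $2^{-a-b}$ and patience $4^a$. She stops after inspecting any product of drain greater than $b$.

Assumption 2 holds. We leave the masses unnormalized, which does not affect ratios. The total mass is at most $2^{-L}$, and $R(\{i\})\le1$ for every product.

**Lemma 4.** *In this instance, $U\ge LD/2$ and $V\le40$. The bound on $V$ remains valid if dummy products of drain $1$ are added.*

The proof of Lemma 4 is in Appendix B.1. For part (a), take $L=\lfloor\frac14\log_2K\rfloor$ and use $\min\{D,L\}$ drain values. Every patience is then at most $K$, and $V/U=O(1/(\ell d))$. Theorem 3 completes the proof. Part (b) is proved in Appendix B.2.

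### 4.3. Necessity of the Assumptions

For two-stage customers, placing $i_1$ everywhere is $1/K$-approximate by (1). The next result shows that natural relaxations of our assumptions rule out every polylogarithmic ratio.

**Theorem 5.** *Fix an even $K$. Unless P=NP, no polynomial time algorithm has a ratio above*

*(a) $6/K$, for two-stage MNL customers who satisfy Assumption 2 only with type specific drains;*

*(b) $3\sqrt{2/K}$, for a single type of two-stage MNL customer who stops after two consecutive products from a given set;*

*(c) $2(1+\ln K)/K$, for a single type of satisficing customer with fixed patience and a Markov chain choice model.*

Case (c) also gives a lower bound in terms of $m$. In that bound, stopping at the first acceptable product is the only way in which browsing depends on placement.

**Theorem 6.** *For every $\epsilon>0$, Placement is NP-hard to approximate within $m^{-1/2+\epsilon}$ for satisficing customers with a Markov chain choice model. This holds when routes are fixed, have exactly $k_\tau$ locations, and are given by a sampler.*

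The proofs are in Appendices B.3 and B.4. For two-stage customers with the same choice model and fixed patience, Theorem 1 gives a ratio of $\Omega(1/\log m)$.

## 5. Conclusion

We studied product placement when browsing responds to the display. For every fixed finite population, i.i.d. placement has the best polynomial time guarantee over all layouts. Under monotone attention, the optimal ratio for MNL customers is $\Theta(1/(\log K\cdot\min\{D,\log K\}))$, whether or not they search on their own utilities. For two-stage customers, the algorithm applies to every weakly rational choice model with an assortment oracle.

Our algorithm repeats products, and its analysis requires that the route chosen does not itself shorten the visit. It therefore does not cover all features of the museum model of Aouad et al. (2026). Our hardness results concern placement dependent behavior and make no claim about the independent model. It would be interesting to identify structured layouts, beyond a line, in which the order of products can be exploited efficiently.

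## Appendix A. Missing Proofs from Section 3

*Proof of Proposition 1.* Lemma 2 does not involve routes. For the first claim, it suffices to prove (3) with $(1-1/e)/\gamma$ on the right side.

Fix a tolerated pair $(j,c)$ and a product $i\in S=S_{j,c}$. We may assume $|S|\ge2$. Let $X'$ be an i.i.d. uniform placement of $S\setminus\{i\}$. Mark each location independently with probability $1/|S|$. Let $X$ equal $i$ at marked locations and $X'$ elsewhere. Then $X$ is distributed as in Step 3.

Condition on $X'$ and the marks, and couple the walks under $X$ and $X'$ as follows. Suppose that they share a history containing only unmarked locations. Unmarked locations have the same weights in both walks. The weight of a marked location under $X$ is at least $1/\gamma$ times its weight under $X'$. The probabilities $s$ and $s'$ of moving to a marked location therefore satisfy $s\ge s'/\gamma$.

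Draw a uniform $\xi\in[0,1]$. The walk under $X$ moves to a marked location if $\xi\le s$, and the walk under $X'$ does so if $\xi\le s'$. If neither does, they move to the same unmarked location. This is possible because their conditional distributions on unmarked locations agree.

At the first step where either walk enters a marked location, the walk under $X$ does so with conditional probability $s/\max\{s,s'\}\ge1/\gamma$. The walk under $X'$ is independent of the marks and visits distinct locations. This step therefore occurs among the first $j$ with probability at least $1-(1-1/|S|)^j\ge1-1/e$. The first claim follows.

For the second claim, partition the products into at most $1+\log_2\gamma$ classes, within each of which $w$ varies by a factor of at most two. Run the algorithm on a uniformly random class. Within a class, the look-ahead is at most two. Apply Lemma 2 to the intersection of the inspected set with each class, and sum using (1). ∎

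## Appendix B. Missing Proofs from Section 4

### B.1. Proof of Lemma 4

The main step is to show that no mix can serve many scales of patience at once.

**Lemma 5.** *Let $M$ be a set of MNL products with $r_i=v_i^{-1/2}$. Draw products i.i.d. from a distribution $x$ on a superset of $M$. Let $S_t$ be the set of products of $M$ among the first $t$ draws. Then*
$$\sum_{a\ge0}2^{-a}\,\mathbb E\Big[\max_{t\le4^a}R(S_t)\Big]\le2\pi\sqrt{x(M)}.$$

*Proof.* Discard products with $x_i=0$. Let $t_i$ be the first time that $i$ is drawn, and let $w_i=v(S_{t_i})$. Then
$$R(S_t)\le\sum_{i:\,t_i\le t}\frac{\sqrt{v_i}}{1+w_i},\qquad\sum_{a:\,4^a\ge t_i}2^{-a}\le2\,t_i^{-1/2}.$$
Write $1/(1+w_i)=\int_{w_i}^\infty(1+w)^{-2}dw$. The left side of the lemma is then at most
$$2\int_0^\infty\frac1{(1+w)^2}\sum_{i\in M}\sqrt{v_i}\;\mathbb E\big[t_i^{-1/2}\mathbf 1\{w_i\le w\}\big]\,dw.\tag{7}$$
Fix $w$, and let $p_i=\mathbb P(w_i\le w)$. In every realization, the products with $w_i\le w$ have total weight at most $w$. Hence $\sum_iv_ip_i\le w$.

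A union bound gives $\mathbb P(t_i^{-1/2}>y)\le x_i/y^2$. Therefore
$$\mathbb E\big[t_i^{-1/2}\mathbf 1\{w_i\le w\}\big]\le\int_0^\infty\min\{p_i,\,x_i/y^2\}\,dy=2\sqrt{x_ip_i}.$$
By Cauchy–Schwarz, the sum in (7) is at most $2\sqrt{w\,x(M)}$. The lemma follows from $\int_0^\infty\sqrt w\,(1+w)^{-2}dw=\pi/2$. ∎

*Proof of Lemma 4.* Showing group $(a,b)$ to type $(a,b)$ earns $2^{a+b}/2$. Hence $U\ge LD/2$.

Now fix a mix $x$. Let $M_b$ be the set of non-dummy products of drain $b$. Let $b^*$ be the largest $b$ with $x(M_b)\ge1/L^2$, or $b^*=1$ if there is none.

For a type with $b<b^*$, each inspection ends the visit with probability at least $1/L^2$. By (1), her expected payment is at most $L^2$. These types contribute at most $L^22^{-L}\le9/8$.

A type with $b\ge b^*$ inspects a set $S$ containing at most one product of drain greater than $b$. Thus
$$R(S)\le1+\sum_{b'\le b}R(S\cap M_{b'}).$$
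The first term contributes at most $2^{-L}\le1/2$ in total. Products in $M_{b'}$ have price $2^{b'}v_i^{-1/2}$. By Lemma 5, the remaining terms contribute at most
$$2\pi\sum_{b\ge b^*}\ \sum_{b'\le b}2^{b'-b}\sqrt{x(M_{b'})}.$$
In the double sum, the terms with $b'\le b^*$ add up to at most $4$. For $b'>b^*$, we have $\sqrt{x(M_{b'})}<1/L$, so those terms add up to at most $2D/L\le2$. Hence $V\le9/8+1/2+12\pi<40$. ∎

### B.2. Proof of Theorem 4(b)

Take a Boolean formula with $p\ge2$ variables. Use the instance of Section 4.2 with $D=L=\lceil\log_2p\rceil$, and write $K_0=16^L$. Add two dummy products of drain $1$, called *true* and *false*. Increase every patience by $p$. Assumption 2 still holds.

The store has a lobby of $p$ locations and a hall of $K_0^3$ locations. Each type $(a,b)$ also has a private aisle of $4^a$ locations. Every customer first visits the lobby. If its contents spell a satisfying assignment, she continues to her aisle. Otherwise, she visits $4^a$ distinct uniformly random hall locations. The instance has size polynomial in $p$, and $\log m=\Theta(L)$.

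If the formula is satisfiable, place a satisfying assignment in the lobby and group $(a,b)$ in the aisle of type $(a,b)$. This earns $L^2/2$.

Now consider a placement whose lobby is not a satisfying assignment. By (1), we can bound the revenue from the lobby and the hall separately. The lobby contributes at most $p2^{-L}\le1$.

In the hall, treat empty locations as dummy products. Sampling without replacement can be coupled with i.i.d. sampling so that they differ with probability at most $K_0^2/K_0^3$. The hall products seen by one customer earn at most $K_0$. By Lemma 4, the hall contributes at most $40+1$.

The total is at most $42$. On a satisfiable formula, an algorithm with ratio above $84/L^2$ must therefore output a satisfying assignment in the lobby. ∎

### B.3. Proof of Theorem 5

By Theorem 3, it suffices to bound $V/U$ in each case.

*(a)* Take $K$ groups of $K$ products, all with price $1$ and weight $1/K$. There are $K$ equally likely types, each with patience $K$. Type $g$ stops after inspecting a product outside group $g$. Then $U\ge1/2$.

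If a mix gives mass $x_g$ to group $g$, type $g$ makes at most $\min\{K,1/(1-x_g)\}$ inspections in expectation. At most one $x_g$ exceeds $1/2$, so the average over types is at most $3$. Each inspection contributes at most $1/K$. Thus $V\le3/K$.

*(b)* Take one dummy product and $K$ *dull* products with price $1$ and weight $1/K$. The customer has patience $K$ and stops after two consecutive dull products. Alternating distinct dull products with the dummy gives $U\ge1/3$.

If a mix gives mass $y>0$ to the dull products, she makes at most $\min\{K,2/y^2\}$ inspections in expectation. By Wald's identity, the expected number of dull inspections is at most $\min\{Ky,2/y\}\le\sqrt{2K}$. Thus $V\le\sqrt{2/K}$.

*(c)* Take products $1,\dots,n$ with $r_i=2^i$. The customer has a level $\kappa\in\{0,\dots,n\}$ with $\mathbb P(\kappa\ge i)=2^{-i}$. She accepts the products $i\le\kappa$ and prefers cheaper ones. This is a Markov chain choice model. The chain starts at product $1$ with probability $1/2$, moves from $i<n$ to $i+1$ with probability $1/2$, and otherwise exits.

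Call a letter of a word a *record* if it is strictly smaller than every earlier letter. A satisficing customer can buy only at a record, and each record contributes at most $2^i\,\mathbb P(\kappa\ge i)=1$. The word $n,n-1,\dots,1$ earns $\sum_i2^i\,\mathbb P(\kappa=i)\ge n/2$.

In an exchangeable word, the $t$-th letter is a record with probability at most $1/t$. With $n=K$, we get $U\ge K/2$ and $V\le1+\ln K$. ∎

### B.4. Proof of Theorem 6

Zuckerman (2007) proved that, for every $\epsilon>0$, maximum independent set in an $n$-vertex graph is NP-hard to approximate within $n^{-1+\epsilon}$. Given such a graph, use the choice model of Appendix B.3(c) with $n$ products. Give each vertex its own aisle of $n$ locations, so that $m=n^2$.

A customer picks a vertex $v$ uniformly. She first visits all locations of the neighbors of $v$, in uniformly random order. She then walks down the aisle of $v$. Her patience equals the length of this route.

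Given an independent set $I$, place $n,n-1,\dots,1$ in the aisle of each vertex of $I$, and leave the other aisles empty. This earns at least $(|I|/n)(n/2)=|I|/2$.

Conversely, fix any placement $X$. Let $I_i$ be the set of vertices whose aisle contains product $i$ while no neighbor's aisle does. Each $I_i$ is an independent set.

The first part of a route is exchangeable, so it has at most $1+\ln m$ records in expectation. In the aisle of $v$, product $i$ can be a record at most once, and only if $v\in I_i$. Therefore
$$\mathcal R(X)\le1+\ln m+\frac1n\sum_{i=1}^n|I_i|\le1+\ln m+\max_i|I_i|.$$
The largest $I_i$, or a single vertex if all are empty, is thus an independent set of size at least $\mathcal R(X)/(2+\ln m)$.

A ratio of $m^{-1/2+\epsilon}$ for Placement would then give a ratio of $n^{-1+2\epsilon}/(4+4\ln n)$ for independent set. For large $n$, this exceeds $n^{-1+\epsilon}$, which is impossible unless P=NP. ∎
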